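# Hybrid references

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unruh showed that pointers to subsystems of purely quantum systems form a reference category with complements, and asked how to treat data that is partly classical and partly quantum. We construct a reference category with complements that contains both his quantum and his classical references. Its updates are all quantum operations. Its types are all von Neumann algebras with the weak\* operator approximation property, which include every type I and every injective algebra. This range is optimal. For these updates and any bilinear tensor product without zero divisors, the axioms force the approximation property. Up to opposite algebras, they also force the tensor product and the form of every reference. In particular, no such category covers all von Neumann algebras. We show that all of them can be covered if composite systems are allowed to have fewer updates.

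## 1 Introduction

This paper is about pointers to data that is partly classical and partly quantum. We work in the framework of Unruh [Unr21]. There, each type has a monoid of *updates*, and a *reference* turns an update of its content into the resulting update of the surrounding memory. The axioms of a *reference category* guarantee that references can be chained, and that non-overlapping references can be paired. The category *has complements* if the rest of the memory is always described by an essentially unique reference.

The main result of [Unr21] is that purely quantum systems form a reference category $\mathcal L_{\mathrm{quantum}}$ with complements. Classical systems form a separate reference category $\mathcal L_{\mathrm{classical}}$, whose references are lenses.

**Why hybrid references?** Neither category can describe a memory that holds a qubit next to a classical bit, or a list of qubits of classical length. Such types are usually modeled by von Neumann algebras. However, as Unruh observes, the elements of the algebra cannot serve as updates: in a commutative algebra, every reference would count as disjoint from itself. He leaves the mixed case as an open problem. This leads to our question:

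> *Is there one reference category with complements that covers classical, quantum, and mixed data? Exactly which von Neumann algebras can be its types?*

**Our contribution.** We take all quantum operations on a von Neumann algebra as its updates, and answer both parts.

In Section 3, we define hybrid references by three conditions that mention neither linearity nor continuity. For arbitrary von Neumann algebras, they turn out to be exactly the tensor factorizations of the memory (Theorem 1). On the algebras with the weak\* operator approximation property, they form a reference category (Theorem 2).

In Section 4, we show that this category has complements (Theorem 3). This extends Unruh's theorem from type I factors to a class that includes all mixed classical/quantum types, discrete or continuous, and many factors of types II and III. In Section 5, we recover the quantum and the classical references as special cases (Theorem 4).

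In Section 6, we prove that the construction cannot be enlarged (Theorem 5). Once updates are quantum operations and the tensor product is bilinear, no choice of references, pre-references, or tensor product accommodates another algebra. In Section 7, we cover all von Neumann algebras by restricting the updates of composite systems (Theorem 6).

**Related work.** Von Neumann algebras with quantum operations are a standard semantics for hybrid programs [Cho16]. Describing a lens by a constant complement goes back to [BS81] and is developed for general optics in [Ril18]. Lens-like structures for quantum systems appear in [WHBW20]. Chiribella [Chi18] defines subsystems through monoids of transformations and their commutants, and non-factor subsystems are studied in [MWVA25]. To our knowledge, none of these works gives a reference category for mixed data.

We borrow two proof ideas. Wilson, Chiribella, and Kissinger [WCK22] derive the linearity of a function on finite-dimensional channels from its extension to auxiliary systems. Our condition (R2) and its first use follow them. Obtaining a tensor factorization from normal product states is a classical technique [Tak58], related to local state preparation in [Wer87]. Finally, Theorem 5(a) is in the tradition of [AD78], where the tensor product of Hilbert spaces is derived up to complex conjugation.

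## 2 References and operations

**Reference categories.** We recall the definitions of [Unr21]. A reference category has objects $\mathbf A,\mathbf B,\dots$ and two classes of functions between them, *pre-references* and *references*, subject to these axioms:

- (i) Every object is a monoid.
- (ii) Pre-references include the identities and are closed under composition.
- (iii) Left and right multiplication by a fixed element are pre-references.
- (iv) For objects $\mathbf A,\mathbf B$ there is an object $\mathbf A\otimes\mathbf B$, with an element $u\otimes v$ for each $u\in\mathbf A$, $v\in\mathbf B$.
- (v) Two pre-references $\mathbf A\otimes\mathbf B\to\mathbf M$ that agree on all $u\otimes v$ are equal.
- (vi) $(u\otimes v)(u'\otimes v')=uu'\otimes vv'$.
- (vii) Every reference is a pre-reference.
- (viii) References include the identities and are closed under composition (*chaining*).
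- (ix) Every reference is a monoid homomorphism.
- (x) $\mathsf{Fst}(u):=u\otimes1$ and $\mathsf{Snd}(v):=1\otimes v$ are references.
- (xi) If references $F:\mathbf A\to\mathbf M$ and $G:\mathbf B\to\mathbf M$ are *disjoint*, meaning that their ranges commute, then there is a reference $(F;G)$, their *pair*, with $(F;G)(u\otimes v)=F(u)G(v)$.

In particular, for every reference $F$ and object $\mathbf B$, the reference $F\otimes_r\mathrm{id}_{\mathbf B}:=(\mathsf{Fst}\circ F;\mathsf{Snd})$ maps $u\otimes v$ to $F(u)\otimes v$.

An *iso-reference* is a reference with an inverse that is also a reference. References $G,H$ are *equivalent* if $H=G\circ I$ for an iso-reference $I$. Disjoint references are *complements* if their pair is an iso-reference. The category *has complements* if every reference has a complement, unique up to equivalence.

**Operations.** *Algebra* means nonzero von Neumann algebra, *state* means normal state, and $A\otimes B$ is the spatial tensor product. We write $A_*$ for the predual of $A$ and $\mathbb M_n$ for the $n\times n$ matrices. We assume no separability. See [KR] for the standard facts that we use.

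An *operation* is a normal completely positive map $\Phi$ between algebras with $\Phi(1)\le1$. The operations $A\to A$ form a monoid $\mathrm{Op}(A)$ under composition. (In this Heisenberg picture, composition reverses the order of execution. The axioms are invariant under that reversal.) A *rank-one operation* has the form $\nu(\cdot)a$ for a state $\nu$ and $0\le a\le1$.

The linear span of $\mathrm{Op}(A)$ contains the maps
$$L_a(x):=ax,\qquad R_a(x):=xa,\qquad S_\nu(x):=\nu(x)1\qquad(a\in A,\ \nu\in A_*).$$
For $L_a,R_a$ this follows by polarization. For a state $\nu$, the operation $S_\nu$ sets the system to $\nu$.

We call $F:\mathrm{Op}(A)\to\mathrm{Op}(M)$ *additive* if $F(\Phi+\Psi)=F(\Phi)+F(\Psi)$ whenever $\Phi,\Psi,\Phi+\Psi$ are operations. Such an $F$ respects rational scalars in $[0,1]$, and by monotonicity all scalars in $[0,1]$. It therefore extends uniquely to a complex-linear map between the spans, which we also call $F$. If $F$ is multiplicative, so is the extension.

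**The approximation property.**

**Definition 1.** A *test* on $A$ is a function on $\mathrm{Op}(A)$ of the form
$$f(\Phi)=\psi\big((\Phi\otimes\mathrm{id}_N)(X)\big)$$
for an algebra $N$, an element $X\in A\otimes N$, and $\psi\in(A\otimes N)_*$. The algebra $A$ has the *approximation property* (AP) if every test that vanishes on the rank-one operations also vanishes on $\mathrm{id}$.

Tests form a vector space (take direct sums of the algebras $N$), and they separate operations. One may always take $N=\mathcal B(\ell^2)$: represent $N$ on a Hilbert space, write $\psi$ as a countable sum of vector functionals, and compress $X$ to a separable subspace.

By Hahn–Banach, AP therefore says that some net of normal finite-rank maps $T_\alpha$ satisfies $(T_\alpha\otimes\mathrm{id})(X)\to X$ weak\* for all $X\in A\otimes\mathcal B(\ell^2)$. This is the usual *weak\* operator approximation property*. We need the following facts about it:

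- Injective algebras, and in particular type I algebras, have AP [Kra83, Kra91].
- The von Neumann algebra of a discrete group has AP iff the group has the approximation property of Haagerup and Kraus [HK94]. Free groups have that property, and $\mathrm{SL}_3(\mathbb Z)$ does not [LdlS11].

## 3 Hybrid references

**Definition 2.** A function $F:\mathrm{Op}(A)\to\mathrm{Op}(M)$ is a *hybrid reference* if:

- (R1) $F$ is a monoid homomorphism.
- (R2) There is a monoid homomorphism $T:\mathrm{Op}(A\otimes\mathbb M_2)\to\mathrm{Op}(M\otimes\mathbb M_2)$ with $T(\Phi\otimes\Psi)=F(\Phi)\otimes\Psi$ for all $\Phi,\Psi$.
- (R3) If $x\in M$ and $F(S_\nu)(x)=0$ for all states $\nu$, then $x=0$.

Condition (R2) says that the reference can still be used when one extra qubit is present. Condition (R3) says that an observable of the memory is determined by its values after writes to the reference.

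Neither condition follows from the other two. Conjugation with the transposition of $\mathbb M_2$ violates only (R2). For infinite-dimensional $A$, the map $\Phi\mapsto\Phi^{**}\in\mathrm{Op}(A^{**})$ violates only (R3).

**Theorem 1.** *Let $A,M$ be arbitrary algebras. The hybrid references $\mathrm{Op}(A)\to\mathrm{Op}(M)$ are exactly the functions*
$$F_\theta(\Phi):=\theta\,(\Phi\otimes\mathrm{id}_C)\,\theta^{-1},$$
*where $C$ is an algebra and $\theta:A\otimes C\to M$ is a $*$-isomorphism.*

The proof is in Appendix A. We often use $\theta$ to regard $A$ and $C$ as subalgebras of $M$.

**Example.** Lists of qubits of classical length have the algebra $\bigoplus_{n\ge0}\mathbb M_{2^n}$. The isomorphism
$$\mathbb M_2\otimes\bigoplus_{n\ge0}\mathbb M_{2^n}\ \cong\ \bigoplus_{n\ge1}\mathbb M_{2^n}$$
makes the head and the tail of a nonempty list into hybrid references. The length can be read, but it is not a reference: in $\ell^\infty(\mathbb N)\otimes C$, the summands for different lengths would be isomorphic.

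**The category $\mathcal L_{\mathrm{hybrid}}$.** The objects are the monoids $\mathbf A:=\mathrm{Op}(A)$, each together with its algebra $A$, where $A$ has AP. We set $\mathbf A\otimes\mathbf B:=\mathrm{Op}(A\otimes B)$, with the usual tensor product of operations. The pre-references are the functions $F$ such that $f\circ F$ is a test for every test $f$. The references are the hybrid references.

The next two lemmas supply Axioms (iv), (v), and (xi).

**Lemma 1.** *(a) If $A$ has AP and $B$ is arbitrary, then a test on $A\otimes B$ that vanishes on all $\Phi\otimes\Psi$ is zero. (b) $A\otimes B$ has AP iff both $A$ and $B$ do.*

**Lemma 2.** *Let $\theta:A\otimes C\to M$ and $\theta':B\otimes D\to M$ be $*$-isomorphisms. Assume that $F_\theta(K)$ and $F_{\theta'}(K')$ commute for all rank-one operations $K,K'$. Regard $A,B,C,D$ as subalgebras of $M$, and let $Z:=C\cap D$. Then $C=\theta'(B\otimes Z)$ and $D=\theta(A\otimes Z)$. Moreover, $a\otimes b\otimes z\mapsto abz$ extends to a $*$-isomorphism $\vartheta:(A\otimes B)\otimes Z\to M$, and*
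$$F_\vartheta(\Phi\otimes\Psi)=F_\theta(\Phi)F_{\theta'}(\Psi).$$

**Theorem 2.** *$\mathcal L_{\mathrm{hybrid}}$ is a reference category.*

The proofs are in Appendix B.

## 4 Complements

Fix a reference $F=F_\theta:\mathbf A\to\mathbf M$ of $\mathcal L_{\mathrm{hybrid}}$, with $\theta:A\otimes C\to M$.

**Existence.** By Lemma 1(b), $C$ has AP. So $G(\Psi):=\theta(\mathrm{id}_A\otimes\Psi)\theta^{-1}$ is a reference $\mathbf C\to\mathbf M$. It is disjoint from $F$, and $(F;G)$ is the iso-reference $\Omega\mapsto\theta\Omega\theta^{-1}$.

**Uniqueness.** Let $H=F_{\theta'}:\mathbf B\to\mathbf M$ be any complement of $F$. In the notation of Lemma 2, $F_\vartheta=(F;H)$ is surjective. Fix a state $\varphi$ on $M$ and write $S_\varphi=F_\vartheta(\Omega)$. For $z\in Z$,
$$\varphi(z)1=F_\vartheta(\Omega)(z)=F_\vartheta(\Omega)(1)\,z=z.$$
Thus $Z=\mathbb C1$. By Lemma 2, $B$ and $C$ are the same subalgebra of $M$, and so are $D$ and $A$. If $\tau:B\to C$ is the resulting $*$-isomorphism, then $H(\Psi)=G(\tau\Psi\tau^{-1})$. So $H$ is equivalent to $G$. We have proved:

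**Theorem 3.** *$\mathcal L_{\mathrm{hybrid}}$ has complements.*

All generic laws of [Unr21] for chains, pairs, complements, and unit references are therefore available for mixed data.

## 5 Quantum and classical references

In $\mathcal L_{\mathrm{quantum}}$, the updates of a Hilbert space $\mathcal H\ne0$ are the bounded operators, and the references are the normal unital $*$-homomorphisms. We assign to $\mathcal H$ the algebra $\mathcal B(\mathcal H)$, and to a contraction $a$ the operation $\mathsf{Sem}(a):=a^*(\cdot)a$.

In $\mathcal L_{\mathrm{classical}}$, the updates of a set $X\ne\emptyset$ are the partial functions on $X$. The references are the maps $F(f)(y)=s(f(g(y)),y)$, where $g:Y\to X$ and $s:X\times Y\to Y$ satisfy the lens laws
$$s(g(y),y)=y,\qquad g(s(x,y))=x,\qquad s(x,s(x',y))=s(x,y).$$
We assign to $X$ the algebra $\ell^\infty(X)$, and to $f$ the operation $\mathsf{Sem}(f)(a):=a\circ f$, extended by $0$ where $f$ is undefined.

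**Theorem 4.** *In both the quantum and the classical case:*

- *(a) For every reference $F$ there is exactly one hybrid reference $F^\bullet$ with $F^\bullet\circ\mathsf{Sem}=\mathsf{Sem}\circ F$.*
- *(b) Every hybrid reference between the assigned algebras equals $F^\bullet$ for exactly one $F$.*
- *(c) The map $F\mapsto F^\bullet$ preserves identities, chaining, $\mathsf{Fst}$, $\mathsf{Snd}$, and pairs. References $F,G$ are disjoint, or complements, iff $F^\bullet,G^\bullet$ are.*

The proof is in Appendix C. In each case, the complement from Section 4 is again quantum or classical, respectively. So Theorem 3 specializes to Unruh's theorem for $\mathcal L_{\mathrm{quantum}}$. It also shows that $\mathcal L_{\mathrm{classical}}$ has complements, as he expected.

## 6 Optimality

We have made three choices: the tensor product, the pre-references, and the references. Could other choices remove the restriction to AP, or admit more references?

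To leave all three open, we write $\boxtimes$ for the tensor product of an unknown reference category. We call it *bilinear* if $\Phi\boxtimes\Psi$ is additive in each argument and is nonzero whenever $\Phi,\Psi$ are nonzero. One ambiguity is unavoidable: an algebra $A$ and its opposite $A^{\mathrm{op}}$ have the same monoid of operations.

**Theorem 5.** *Let $\mathcal R$ be a reference category with a bilinear tensor product $\boxtimes$, in which every object has the form $\mathrm{Op}(A)$.*

- *(a) Let $\mathrm{Op}(A)\boxtimes\mathrm{Op}(B)=\mathrm{Op}(N)$. After possibly replacing $A$ or $B$ or both by their opposites, there is a $*$-isomorphism $\theta:A\otimes B\to N$ with $\Phi\boxtimes\Psi=\theta(\Phi\otimes\Psi)\theta^{-1}$.*
- *(b) If $\mathrm{Op}(A)$ is an object, then $A$ has AP.*
- *(c) Every reference $\mathrm{Op}(A)\to\mathrm{Op}(M)$ is a hybrid reference, after possibly replacing $A$ or $M$ or both by their opposites.*

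*If $\boxtimes$ is the usual tensor product, no opposites are needed, and every object and reference of $\mathcal R$ belongs to $\mathcal L_{\mathrm{hybrid}}$.*

The proof is in Appendix D. It does not assume that $\mathcal R$ has complements.

Together with Theorem 2, this shows that $\mathrm{Op}(A)$ occurs in such a category **if and only if** $A$ has AP. For example, the von Neumann algebra of $\mathrm{SL}_3(\mathbb Z)$ occurs in none.

## 7 Arbitrary von Neumann algebras

The obstruction in Theorem 5(b) comes from the swap of two copies of $A$. The map $\Omega\mapsto(\mathrm{id}\otimes\nu)\Omega(1\otimes\cdot)$ sends product operations to rank-one operations, and it sends the swap to $\mathrm{id}_A$. So without AP, some test vanishes on all products but not on the swap. If we omit such updates from composite systems, every algebra can be accommodated.

**Theorem 6.** *There is a reference category with complements whose objects are submonoids of the monoids $\mathrm{Op}(A)$, with the usual tensor product of operations, and in which $\mathrm{Op}(A)$ itself is an object for every algebra $A$. Its restriction to the algebras with AP is $\mathcal L_{\mathrm{hybrid}}$.*

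The construction is in Appendix E.

## 8 Conclusion

Classical, quantum, and mixed references fit into one reference category with complements. When all operations count as updates, the approximation property is its exact boundary. Unlike much of [Unr21], our proofs have not been checked in a theorem prover. We also do not address references to data that may be absent, such as the head of a possibly empty list.

## A Proof of Theorem 1

**Lemma 3.** *Let $F:\mathrm{Op}(A)\to\mathrm{Op}(M)$ be additive and satisfy (R1) and (R3). Put $E_\nu:=F(S_\nu)$ for $\nu\in A_*$.*

- *(a) For states $\nu$, the maps $E_\nu$ are conditional expectations onto one unital von Neumann subalgebra $C\subseteq M$.*
- *(b) Assume that $\pi:A\to M$ is a unital $*$-homomorphism with*
$$E_\nu\big(\pi(a)\,x\,\pi(b)\big)=E_{\nu(a\,\cdot\,b)}(x)\qquad(a,b\in A,\ x\in M,\ \nu\in A_*).\tag{1}$$
*Then $a\otimes c\mapsto\pi(a)c$ extends to a $*$-isomorphism $\theta:A\otimes C\to M$, and $F=F_\theta$.*

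*Proof.* We have $E_\nu F(\Phi)=E_{\nu\circ\Phi}$. The Jordan decomposition of $\nu$ gives $\|E_\nu\|\le2\|\nu\|$.

We prove (a). For states $\mu,\nu$, we have $E_\mu E_\nu=E_\nu$. So these maps are idempotents with a common range $C$, which is weak\*-closed and closed under adjoints.

Suppose $x=x^*$ satisfies $E_\nu x\ge x$ for all states $\nu$. Applying $E_\mu$ gives $E_\nu x\ge E_\mu x$. By symmetry, $d:=E_\nu x$ does not depend on $\nu$. Then $E_\nu(d-x)=0$ for all $\nu$, so $x=d\in C$ by (R3).

This applies to $x=-1$, because $E_\nu1\le1$. By the Schwarz inequality, it also applies to $x=c^*c$ for $c\in C$. By polarization, $C$ is a unital von Neumann subalgebra. The $E_\nu$ are norm-one projections onto $C$, hence $C$-bimodule maps by Tomiyama's theorem.

We prove (b). For states $\nu$ on $A$ and $\gamma$ on $C$, consider the GNS representations $(\mathcal H_\nu,\xi_\nu)$ of $\nu$, $(\mathcal K_\gamma,\eta_\gamma)$ of $\gamma$, and $(\mathcal G_{\nu\gamma},\zeta_{\nu\gamma})$ of the state $\gamma\circ E_\nu$ on $M$. By (a) and (1),
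$$\gamma E_\nu\big((\pi(a)c)^*\,x\,\pi(a')c'\big)=\gamma\big(c^*E_{\nu(a^*\cdot\,a')}(x)\,c'\big).\tag{2}$$
For $x=1$, the right side is $\nu(a^*a')\gamma(c^*c')$. Hence $a\xi_\nu\otimes c\eta_\gamma\mapsto\pi(a)c\,\zeta_{\nu\gamma}$ defines an isometry $\mathcal H_\nu\otimes\mathcal K_\gamma\to\mathcal G_{\nu\gamma}$.

The algebras $A$ and $C$ act faithfully and normally on $\mathcal H:=\bigoplus_\nu\mathcal H_\nu$ and $\mathcal K:=\bigoplus_\gamma\mathcal K_\gamma$. Let $V:\mathcal H\otimes\mathcal K\to\bigoplus_{\nu,\gamma}\mathcal G_{\nu\gamma}$ be the direct sum of the isometries. Define the normal map $\Theta(x):=V^*xV$. Then, for all vectors,
$$\big\langle\xi\otimes\eta,\ \Theta(x)(\xi'\otimes\eta')\big\rangle=\big\langle\eta,\ E_{\langle\xi,\,\cdot\,\xi'\rangle}(x)\,\eta'\big\rangle.\tag{3}$$
Within one summand, this follows from (2) by continuity. Between different summands, both sides vanish.

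By (3), $\Theta(x)$ commutes with $A'\otimes1$ and $1\otimes C'$, where the primes denote commutants. The commutation theorem $(A'\otimes C')'=A\otimes C$ gives $\Theta(x)\in A\otimes C$. Every state on $A$ is a vector state on $\mathcal H$, so (3) also gives
$$(\nu\otimes\mathrm{id})\Theta(x)=E_\nu(x)\qquad(\nu\in A_*).\tag{4}$$
Thus $\Theta$ is injective by (R3).

By (1) and (4), $\Theta(\pi(a)c)=a\otimes c=\Theta(c\,\pi(a))$. So $\pi(A)$ and $C$ commute. Let $M_0$ be the von Neumann algebra that they generate. By normality, $\Theta|_{M_0}$ is a $*$-homomorphism. Its range is weak\*-closed and contains all $a\otimes c$, so it is $A\otimes C$. Since $\Theta$ is injective on all of $M$, we get $M_0=M$. Hence $\theta:=\Theta^{-1}$ is a $*$-isomorphism.

Finally, by (4),
$$(\nu\otimes\mathrm{id})\Theta(F(\Phi)x)=E_{\nu\circ\Phi}(x)=(\nu\otimes\mathrm{id})(\Phi\otimes\mathrm{id})\Theta(x)$$
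for all $\nu$. So $F=F_\theta$. ∎

*Proof of Theorem 1.* The map $F_\theta$ is a monoid homomorphism. For (R2), apply the same construction to the isomorphism $(A\otimes\mathbb M_2)\otimes C\to M\otimes\mathbb M_2$ induced by $\theta$. Condition (R3) holds because the maps $\nu\otimes\mathrm{id}$ separate the points of $A\otimes C$.

Conversely, let $F$ be a hybrid reference, with $T$ as in (R2).

**Step 1: $F$ is additive.** Choose nonzero projections $q_0,q_1\in\mathbb M_2$ with sum $1$, and states $\nu_j$ with $\nu_j(q_j)=1$. Let $K_{ij}:=\nu_j(\cdot)q_i$. Then $K_{ij}K_{kl}=\delta_{jk}K_{il}$, and $K_{00}+K_{10}$ is an operation.

Let $\Phi_0,\Phi_1,\Phi_0+\Phi_1$ be operations. Then $\Omega:=\Phi_0\otimes K_{00}+\Phi_1\otimes K_{01}$ is an operation, and
$$\Omega(\mathrm{id}\otimes K_{j0})=\Phi_j\otimes K_{00},\qquad\Omega\big(\mathrm{id}\otimes(K_{00}+K_{10})\big)=(\Phi_0+\Phi_1)\otimes K_{00}.$$
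Applying $T$ to these equations gives
$$F(\Phi_0+\Phi_1)\otimes K_{00}=T(\Omega)\big(\mathrm{id}\otimes(K_{00}+K_{10})\big)=\big(F(\Phi_0)+F(\Phi_1)\big)\otimes K_{00}.$$
So $F$ is additive, and we extend it linearly. This step works with any algebra other than $\mathbb C$ in place of $\mathbb M_2$.

**Step 2: $T$ acts as $F\otimes\mathrm{id}$.** Consider an operation that is a finite sum $\Omega=\sum_k\Phi_k\otimes\Psi_k$, with $\Phi_k$ in the span of $\mathrm{Op}(A)$ and $\Psi_k$ linear maps on $\mathbb M_2$. For rank-one operations $K,K'$ on $\mathbb M_2$, the map $(\mathrm{id}\otimes K)\Omega(\mathrm{id}\otimes K')$ is a tensor product of two operations. So (R2) gives
$$(\mathrm{id}\otimes K)\,T(\Omega)\,(\mathrm{id}\otimes K')=\sum\nolimits_kF(\Phi_k)\otimes K\Psi_kK'.$$
The identity of $\mathbb M_2$ is a linear combination of rank-one operations. Hence $T(\Omega)=\sum_kF(\Phi_k)\otimes\Psi_k$.

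**Step 3: construction of $\pi$.** Put $\pi(a):=F(L_a)(1)$. Let $u\in A$ be unitary, let $\Omega$ be conjugation by $\mathrm{diag}(u,1)\in A\otimes\mathbb M_2$, and let $\beta:=T(\Omega)$. By Step 2,
$$\beta\begin{pmatrix}x_{00}&x_{01}\\x_{10}&x_{11}\end{pmatrix}=\begin{pmatrix}F(L_uR_{u^*})x_{00}&F(L_u)x_{01}\\F(R_{u^*})x_{10}&x_{11}\end{pmatrix}.$$
Both $\beta$ and $\beta^{-1}=T(\Omega^{-1})$ are operations. Two uses of the Schwarz inequality give
$$y^*y\ \ge\ \beta^{-1}\big(\beta(y)^*\beta(y)\big)\ \ge\ y^*y.$$
So $\beta(y^*y)=\beta(y)^*\beta(y)$, and $\beta$ is a $*$-automorphism.

Let $e_{ij}$ be the matrix units. Applying $\beta$ to $x\otimes e_{01}=(1\otimes e_{01})(x\otimes e_{11})$ gives $F(L_u)=L_{\pi(u)}$. Taking adjoints gives $F(R_{u^*})=R_{\pi(u)^*}$. Applying $\beta$ to $(1\otimes e_{10})(1\otimes e_{01})=1\otimes e_{11}$ gives $\pi(u)^*\pi(u)=1$.

Unitaries span $A$. So $F(L_a)=L_{\pi(a)}$ for all $a$, and $\pi$ is a unital homomorphism. Then $\pi(u)^*=\pi(u)^{-1}=\pi(u^*)$. Thus $\pi$ is a $*$-homomorphism, and $F(R_b)=R_{\pi(b)}$ for all $b$.

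Applying $F$ to $S_\nu L_aR_b=S_{\nu(a\,\cdot\,b)}$ yields (1). By Lemma 3, $F=F_\theta$. ∎

## B Proofs of the axioms for hybrid references

A *context* is a function $\Phi\mapsto\alpha(\Phi\otimes\mathrm{id}_C)\beta$ from $\mathrm{Op}(A)$ to $\mathrm{Op}(M)$, where $\beta:M\to A\otimes C$ and $\alpha:A\otimes C\to M$ are operations. A test composed with a context is again a test: replace $N,X,\psi$ by $C\otimes N$, $(\beta\otimes\mathrm{id})X$, and $\psi\circ(\alpha\otimes\mathrm{id})$.

Composing or tensoring with a fixed operation is a context, and so is $F_\theta$. For a state $\nu$ on $A$, another context is the *compression*
$$c_\nu:\mathrm{Op}(A\otimes B)\to\mathrm{Op}(B),\qquad c_\nu(\Omega):=(\nu\otimes\mathrm{id})\,\Omega(1\otimes\cdot).$$

*Proof of Lemma 1.* We prove (a). Let the test $f$ vanish on products, fix $\Omega\in\mathrm{Op}(A\otimes B)$, and put
$$g(\Phi,\Phi'):=f\big((\Phi\otimes\mathrm{id})\,\Omega\,(\Phi'\otimes\mathrm{id})\big).$$
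This is a test in each variable. For rank-one operations $\Phi=\nu(\cdot)a$ and $\Phi'=\nu'(\cdot)a'$, the argument of $f$ is the product
$$\big(\nu'(\cdot)a\big)\otimes\big((\nu\otimes\mathrm{id})\Omega(a'\otimes\cdot)\big).$$
So $g$ vanishes there. Using AP once in each variable gives $f(\Omega)=g(\mathrm{id},\mathrm{id})=0$.

We prove (b). Let $A,B$ have AP, and let the test $f$ vanish on the rank-one operations of $A\otimes B$. Then $f(\Phi\otimes\Psi)$ is a test in each variable, and it vanishes when both have rank one. Hence $f(\mathrm{id})=0$.

Conversely, $c_\nu$ maps rank-one operations to rank-one operations and $\mathrm{id}$ to $\mathrm{id}$. So if $f$ witnesses that $B$ lacks AP, then $f\circ c_\nu$ witnesses this for $A\otimes B$. The case of $A$ is symmetric. ∎

*Proof of Lemma 2.* Choose states $\nu,\gamma$ on $A,B$. Then $E:=F_\theta(S_\nu)$ and $E':=F_{\theta'}(S_\gamma)$ are commuting normal conditional expectations onto $C$ and $D$. So $E(D)\subseteq Z$.

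For $0\le a\le1$ in $A$, put $K:=\nu(\cdot)a$. Then
$$E'(a)=E'F_\theta(K)(1)=F_\theta(K)E'(1)=a.$$
Thus $A\subseteq D$, and symmetrically $B\subseteq C$.

The products $bd$ with $b\in B$, $d\in D$ span a weak\*-dense subspace of $M$, and $E(bd)=bE(d)\in BZ$. So $C=E(M)$ is the weak\*-closed span of $BZ$, which is $\theta'(B\otimes Z)$. Symmetrically, $D=\theta(A\otimes Z)$.

Now $\vartheta:=\theta\circ(\mathrm{id}_A\otimes\theta'|_{B\otimes Z})$ is the required isomorphism. Since $az\in D$ and $\Psi(b)z\in C$, we have
$$F_\theta(\Phi)F_{\theta'}(\Psi)(abz)=\Phi(a)\Psi(b)z=F_\vartheta(\Phi\otimes\Psi)(abz).$$
The last claim follows by normality. ∎

*Proof of Theorem 2.*

**Axioms (i), (ii), (vi), (ix).** These follow directly from the definitions.

**Axioms (iii), (vii).** Multiplications are contexts. So are references, by Theorem 1.

**Axiom (iv).** This is Lemma 1(b).

**Axiom (v).** Let the pre-references $F,G$ agree on products. For every test $f$, the test $f\circ F-f\circ G$ is zero by Lemma 1(a). Tests separate operations, so $F=G$.

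**Axioms (viii), (x).** The identity, $\mathsf{Fst}$, and $\mathsf{Snd}$ have the form $F_\theta$, and $F_\theta\circ F_{\theta'}=F_{\theta\circ(\theta'\otimes\mathrm{id})}$.

**Axiom (xi).** By Theorem 1 and Lemma 2, the pair is $F_\vartheta$. ∎

## C Proof of Theorem 4

A hybrid reference $F_\theta$ is determined by $\pi:=\theta(\cdot\otimes1)$ and the subalgebra $C\subseteq M$, since $F_\theta(\Phi)(\pi(a)c)=\pi(\Phi(a))c$.

**Parts (a), (b), quantum case.** Every quantum reference has the form $a\mapsto U(a\otimes1)U^*$ for a unitary $U$ [Unr21]. So it is the map $\pi$ of some $\theta$. Conversely, for any hybrid reference between $\mathcal B(\mathcal H)$ and $\mathcal B(\mathcal K)$, the map $\pi$ is a quantum reference and $C$ is the commutant of its range. Thus $F_\theta\mapsto\pi$ is a bijection.

We have $F_\theta(\mathsf{Sem}(a))=\mathsf{Sem}(\pi(a))$. Evaluating at $1$ gives $\pi(a^*a)$, so these values determine $\pi$.

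**Parts (a), (b), classical case.** Given a lens $(g,s)$, fix $x_0\in X$ and let $Z:=g^{-1}(x_0)$. By the lens laws, $t:=s|_{X\times Z}$ is a bijection onto $Y$, with inverse $y\mapsto(g(y),s(x_0,y))$. The associated reference is $F(f)=t(f\times\mathrm{id})t^{-1}$. Conversely, every bijection $t:X\times Z\to Y$ defines a classical reference by this formula.

Such a bijection induces a $*$-isomorphism $\theta:\ell^\infty(X)\otimes\ell^\infty(Z)\to\ell^\infty(Y)$ with $F_\theta\circ\mathsf{Sem}=\mathsf{Sem}\circ F$. Every hybrid reference arises in this way. Indeed, a von Neumann subalgebra $C$ of $\ell^\infty(Y)$ is isomorphic to some $\ell^\infty(Z)$, and $\theta$ is a bijection on minimal projections.

The values $F_\theta(\mathsf{Sem}(f))$ determine $F_\theta$. For a constant total $f$, the range of this map is $C$. For the partial identity on $\{x\}$, its value at $1$ is $\pi(1_{\{x\}})$. Also, $F^\bullet$ determines $F$, because $\mathsf{Sem}$ is injective.

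**Part (c).** Identities, chaining, $\mathsf{Fst}$, and $\mathsf{Snd}$ are preserved by the uniqueness in (a). If $F,G$ are disjoint, then $F^\bullet=(F;G)^\bullet\circ\mathsf{Fst}$ and $G^\bullet=(F;G)^\bullet\circ\mathsf{Snd}$. So these are disjoint, with pair $(F;G)^\bullet$.

Conversely, let $F^\bullet,G^\bullet$ be disjoint. In the quantum case, $F^\bullet(L_a)=L_{F(a)}$ commutes with $G^\bullet(L_b)=L_{G(b)}$. In the classical case, $\mathsf{Sem}$ is injective and reverses products. Either way, $F,G$ are disjoint.

By (b), $F\mapsto F^\bullet$ preserves and reflects iso-references, and hence complements. ∎

## D Proof of Theorem 5

We use Kadison's theorem [Kad51, Kad52]: if $\pi$ is a unital positive linear bijection between von Neumann algebras with positive inverse, then there is a central projection $z$ in its domain $A$ such that $\pi$ is multiplicative on $zA$ and reverses products on $(1-z)A$.

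We also use that every noncommutative algebra $B$ admits an injective, possibly non-unital, $*$-homomorphism $\iota:\mathbb M_2\to B$. Any such $\iota$ has a left inverse $p$ that is an operation. Namely, for a state $\nu$ with $\nu(\iota(e_{00}))=1$, take
$$p(x):=\big[\nu\big(\iota(e_{0i})\,x\,\iota(e_{j0})\big)\big]_{ij}.\tag{5}$$

### D.1 The tensor product, part (a)

The maps $P:=\mathsf{Fst}$ and $Q:=\mathsf{Snd}$ are additive monoid homomorphisms into $\mathrm{Op}(N)$. By Axiom (vi), $\Phi\boxtimes\Psi=P(\Phi)Q(\Psi)=Q(\Psi)P(\Phi)$. Put $E_\nu:=P(S_\nu)$ and $E'_\gamma:=Q(S_\gamma)$. For states $\nu,\gamma$, the operation $e:=E_\nu E'_\gamma$ is nonzero, and
$$e\,(\Phi\boxtimes\Psi)=E_{\nu\circ\Phi}E'_{\gamma\circ\Psi},\qquad e\,(\Phi\boxtimes\Psi)\,e=\nu(\Phi1)\,\gamma(\Psi1)\,e.\tag{6}$$

**Step 1: $P$ and $Q$ satisfy (R3).** Suppose that all $E_\nu E'_\gamma$ annihilate $x$. To show $x=0$, we may assume $x=x_+-x_-$ with $0\le x_\pm\le1$. Fix a state $\varphi$ on $N$ and put $V_\pm:=\varphi(\cdot)x_\pm$.

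By (6), the two pre-references $\Omega\mapsto e\Omega V_\pm$ agree on products. By Axiom (v), they agree at $\Omega=S_\psi$ for every state $\psi$. This gives $\psi(x)e(1)=0$. Since $e(1)\ne0$, we get $x=0$.

Lemma 3(a) now applies to $P$ and $Q$. For states $\gamma$, the $E'_\gamma$ are conditional expectations onto one subalgebra $A_1\subseteq N$. Likewise, the $E_\nu$ are conditional expectations onto one subalgebra $B_1$. In particular, $e(1)=1$.

**Step 2: every $e$ has range $\mathbb C1$.** By (6), the pre-references $\Omega\mapsto eS_\varphi e\Omega e$ and $\Omega\mapsto e\Omega eS_\varphi e$ agree on products. Evaluating them at $\Omega=S_\psi$ gives $\psi(ex)=\varphi(ex)$ for all $x$ and all states $\varphi,\psi$. So $ex$ is a scalar.

**Step 3: $A_1$ is isomorphic to $A$ or $A^{\mathrm{op}}$.** For $y\in A_1$, the element $E_\nu y=E_\nu E'_\gamma y$ is a scalar, and it depends linearly and boundedly on $\nu\in A_*$. So there is $\sigma(y)\in A$ with $E_\nu y=\nu(\sigma(y))1$. The map $\sigma$ is positive and unital, and it is injective by Step 1.

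Each $P(\Phi)$ commutes with $E'_\gamma$ and therefore preserves $A_1$. From $E_\nu P(\Phi)=E_{\nu\circ\Phi}$ we get $\sigma P(\Phi)=\Phi\sigma$ on $A_1$.

Fix a state $\nu_0$ and put $\pi(a):=P(\nu_0(\cdot)a)(1)\in A_1$. Then $\pi$ is positive and $\sigma\pi=\mathrm{id}$. So $\pi=\sigma^{-1}$, and $P(\Phi)\pi=\pi\Phi$.

Let $z$ be the projection from Kadison's theorem. Suppose that $zA$ and $(1-z)A$ are both noncommutative. Choose embeddings $\iota,\iota'$ of $\mathbb M_2$ into them, and $p$ with $p\iota=\mathrm{id}$ as in (5). Then $\pi\iota'=P(\iota'p)\,\pi\iota$ is completely positive. But $\pi\iota'$ is the transposition followed by an injective $*$-homomorphism, which is a contradiction.

So one of the two summands is commutative or zero. After possibly replacing $A$ by $A^{\mathrm{op}}$, the map $\pi:A\to A_1$ is a $*$-isomorphism. In the same way, we obtain a $*$-isomorphism $\rho:B\to B_1$.

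**Step 4: the factorization.** Let $x\in N$, let $\gamma$ be a state, and write $E'_\gamma x=\pi(y)$. Since $E'_\gamma$ is an $A_1$-bimodule map,
$$E'_\gamma E_\nu\big(\pi(a)x\pi(b)\big)=E_\nu\pi(ayb)=\nu(ayb)1=E'_\gamma E_{\nu(a\,\cdot\,b)}(x).$$
By (R3) for $Q$, this proves (1) for $P$. Lemma 3(b) gives a $*$-isomorphism $\theta(a\otimes b)=\pi(a)\rho(b)$ with $P(\Phi)=\theta(\Phi\otimes\mathrm{id})\theta^{-1}$. The symmetric argument gives the same $\theta$, and $Q(\Psi)=\theta(\mathrm{id}\otimes\Psi)\theta^{-1}$. This proves (a).

From now on, we use (a) to identify $\boxtimes$ with $\otimes$. Since $(A\otimes B)^{\mathrm{op}}=A^{\mathrm{op}}\otimes B^{\mathrm{op}}$, we may keep either one of the two algebras unchanged in this identification.

### D.2 The approximation property, part (b)

**Lemma 4.** *Let $F:\mathbf A\to\mathbf M$ be a reference of $\mathcal R$, and let $U,V,U',V'\in\mathbf M$. If $UF(K)V=U'F(K)V'$ for all rank-one operations $K$, then $UV=U'V'$.*

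*Proof.* We first find an object $\mathbf B$ such that $\mathbf A\boxtimes\mathbf B$ is identified with $\mathrm{Op}(A\otimes B)$, where $A$ is a tensor factor of $B$. If $\mathbf A\boxtimes\mathbf A$ is identified with $\mathrm{Op}(A\otimes A)$, take $\mathbf B:=\mathbf A$. Otherwise, take $\mathbf B:=\mathbf A\boxtimes\mathbf A$. Its algebra is then $A\otimes A^{\mathrm{op}}$, which is isomorphic to its own opposite.

In both cases, there are unital operations $j:A\to B$ and $r:B\to A$ with $rj=\mathrm{id}$. Fix a state $\nu$ on $A$ and let $\gamma:=\nu\circ r$. Let $s\in\mathrm{Op}(A\otimes B)$ be given by $s(x\otimes y)=r(y)\otimes j(x)$. Consider the pre-reference
$$W(\Omega):=(\mathrm{id}\otimes S_\gamma)\,\Omega\,(S_\nu\otimes\mathrm{id})\,s.$$
Since $(S_\nu\otimes\mathrm{id})s(x\otimes y)=\gamma(y)\,1\otimes j(x)$, we have
$$W(s)=\mathrm{id}\otimes S_\gamma,\qquad W(\Phi\otimes\Psi)=K\otimes S_\gamma\quad\text{with }K:=\gamma(\Psi j(\cdot))\,\Phi(1).$$
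Here $K$ is a rank-one operation.

Let $T:=F\otimes_r\mathrm{id}_{\mathbf B}$. The pre-reference
$$\Omega\mapsto(U\boxtimes\mathrm{id})\,T(W(\Omega))\,(V\boxtimes\mathrm{id})$$
maps $\Phi\otimes\Psi$ to $UF(K)V\boxtimes S_\gamma$, and it maps $s$ to $UV\boxtimes S_\gamma$. By Axiom (v), it equals its counterpart for $U',V'$. Hence $UV\boxtimes S_\gamma=U'V'\boxtimes S_\gamma$, and part (a) gives $UV=U'V'$. ∎

Now suppose that $\mathbf A=\mathrm{Op}(A)$ is an object and that $A$ lacks AP. Choose a test $f$, given by $N=\mathcal B(\ell^2)$, $X$, and $\psi$, that vanishes on the rank-one operations and has $f(\mathrm{id})=1$.

Write $X=\sum_{k=0}^3i^kX_k$ with $X_k\ge0$, and let $\psi_k$ be the Hermitian part of $i^k\psi$. Then
$$\mathrm{Re}\,f(\Phi)=\sum\nolimits_k\psi_k\big((\Phi\otimes\mathrm{id})X_k\big).$$
Combine the four terms block-diagonally in $\mathcal B(\ell^2\otimes\mathbb C^4)\cong\mathcal B(\ell^2)$ and rescale. We may then assume that $0\le X\le1$, that $\psi$ is Hermitian, and that $f(\mathrm{id})\ne0$.

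Identify $\mathbf A\boxtimes\mathbf A$ with $\mathrm{Op}(A\otimes\tilde A)$, where $\tilde A$ is $A$ or $A^{\mathrm{op}}$. Since $A$ lacks AP, $\tilde A$ is not of type I. In a summand of type II or III, every projection splits into $n$ equivalent orthogonal projections, for every $n$. Splitting the $n$-th member of a sequence of nonzero orthogonal projections in this way embeds $\bigoplus_{n\ge1}\mathbb M_n$ normally into $\tilde A$.

Let $\kappa:\mathcal B(\ell^2)\to\tilde A$ map a matrix to the sequence of its upper left $n\times n$ corners. Then $\mathrm{id}_A\otimes\kappa$ is an isometric operation, so its preadjoint is surjective. Taking Hermitian parts and rescaling, we can write
$$\psi=(\psi_+-\psi_-)\circ(\mathrm{id}\otimes\kappa)$$
with positive normal functionals $\psi_\pm$ of norm at most $1$. For $Y:=(\mathrm{id}\otimes\kappa)X$, we get $f(\Phi)=(\psi_+-\psi_-)\big((\Phi\otimes\mathrm{id})Y\big)$.

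Apply Lemma 4 with $F:=\mathsf{Fst}$, $U:=S_{\psi_+}$, $U':=S_{\psi_-}$, and $V=V':=\varphi(\cdot)Y$ for any state $\varphi$. It yields $f(\mathrm{id})=0$, a contradiction. This proves (b).

### D.3 The references, part (c)

Let $F:\mathrm{Op}(A)\to\mathrm{Op}(M)$ be a reference of $\mathcal R$. Condition (R1) is Axiom (ix).

For (R3), suppose that all $F(S_\nu)$ annihilate $x$. We may assume $x=x_+-x_-$ with $0\le x_\pm\le1$. A rank-one operation $K=\nu(\cdot)a$ satisfies $K=KS_\nu$, so $F(K)x=0$. Lemma 4 with $U=U':=\mathrm{id}$, $V:=\varphi(\cdot)x_+$, and $V':=\varphi(\cdot)x_-$ gives $x=0$.

**Case 1: some object $\mathrm{Op}(B)$ has noncommutative $B$.** Let $T:=F\otimes_r\mathrm{id}_{\mathbf B}$. After passing to opposites of $A,M$ where part (a) requires it, $T$ maps $\mathrm{Op}(A\otimes B)$ to $\mathrm{Op}(M\otimes B)$. For the usual tensor product, no such change is needed. With $\iota,p$ as in (5), define
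$$T'(\Omega):=(\mathrm{id}\otimes p)\ T\big((\mathrm{id}\otimes\iota)\,\Omega\,(\mathrm{id}\otimes p)\big)\ (\mathrm{id}\otimes\iota).$$
Then $T'(\Phi\otimes\Psi)=F(\Phi)\otimes\Psi$. The map $T'$ is multiplicative because $p\iota=\mathrm{id}$ and $\mathrm{id}\otimes\iota p=T(\mathrm{id}\otimes\iota p)$. So (R2) holds.

**Case 2: all algebras are commutative.** Let $T:=F\otimes_r\mathrm{id}_{\mathbf A}$. If $A=\mathbb C$, applying $T$ to $\lambda\,\mathrm{id}\otimes\mathrm{id}=\mathrm{id}\otimes\lambda\,\mathrm{id}$ gives $F(\lambda\,\mathrm{id})=\lambda\,\mathrm{id}$. This is a hybrid reference with $C=M$.

Otherwise, Step 1 of Appendix A, with $A$ in place of $\mathbb M_2$, shows that $F$ is additive. For $0\le a\le1$, the maps $L_a$ and $L_{1-a}$ are operations with sum $\mathrm{id}$. So $0\le\chi\circ F(L_a)\le\chi$ for every character $\chi$ of $M$. Characters are pure, so $\chi\circ F(L_a)$ is a multiple of $\chi$.

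Hence $F(L_a)=L_{\pi(a)}$ with $\pi(a):=F(L_a)(1)$. The map $\pi$ is positive, unital, and multiplicative, and (1) holds because $R_b=L_b$. By Lemma 3, $F=F_\theta$. This proves (c). ∎

## E Proof of Theorem 6

The *closure* $\overline{\mathcal S}$ of a set $\mathcal S\subseteq\mathrm{Op}(A)$ consists of the operations annihilated by every test that vanishes on $\mathcal S$. Closed sets are stable under scalars in $[0,1]$. Every context $H$ satisfies
$$H(\overline{\mathcal S})\subseteq\overline{H(\mathcal S)}.\tag{7}$$

**The category.**

- An object is an algebra $A$ with a closed submonoid $\mathbf A\subseteq\mathrm{Op}(A)$ that contains all rank-one operations. In particular, $\mathrm{Op}(A)$ is an object.
- $\mathbf A\otimes\mathbf B\subseteq\mathrm{Op}(A\otimes B)$ is the closure of $\{\Phi\otimes\Psi:\Phi\in\mathbf A,\ \Psi\in\mathbf B\}$.
- A pre-reference is a function whose composition with every test is the restriction of a test.
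- A reference $\mathbf A\to\mathbf M$ is the restriction of some $F_\theta$, where $\theta:A\otimes C\to M$ satisfies $\theta(\mathbf A\otimes\mathbf C)\theta^{-1}=\mathbf M$ for an object $\mathbf C$.

**Axioms (i)–(x).** Applying (7) to left and right multiplications shows that $\mathbf A\otimes\mathbf B$ is a monoid.

On a rank-one operation $\varphi(\cdot)x$, a test has the value $\psi\big(x\otimes(\varphi\otimes\mathrm{id})(X)\big)$. This expression is bilinear, norm-continuous in $\varphi$, and weak\*-continuous in $x$. If it vanishes whenever $\varphi$ and $x$ are products, then it vanishes for all $\varphi,x$. So $\mathbf A\otimes\mathbf B$ contains the rank-one operations and is an object.

By (7), both bracketings of a triple tensor product equal the closure of the triple products. Hence references are closed under composition. Axiom (v) holds by the definition of closure. The remaining axioms up to (x) follow as in Appendix B.

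We also record that
$$c_\nu(\mathbf A\otimes\mathbf C)=\mathbf C.\tag{8}$$
This follows from $c_\nu(\Phi\otimes\Psi)=\nu(\Phi1)\Psi$ and (7).

**Axiom (xi).** Consider disjoint references from $\mathbf A$ and $\mathbf B$ to $\mathbf M$, with accompanying objects $\mathbf C$ and $\mathbf D$. By Lemma 2, we may identify $M=A\otimes B\otimes Z$, $C=B\otimes Z$, and $D=A\otimes Z$. Define
$$\mathbf Z:=\{\Gamma\in\mathrm{Op}(Z):\ \mathrm{id}\otimes\mathrm{id}\otimes\Gamma\in\mathbf M\}.$$
This is a submonoid, and it is closed by (7).

For $\Psi\in\mathbf B$ and $\Lambda\in\mathbf D$, compressing the factor $A$ gives $c_\nu(\Psi\otimes\Lambda)=\Psi\otimes c_\nu(\Lambda)$. By (8), this lies in $\mathbf C$. Taking $\Psi=\mathrm{id}$ shows $c_\nu(\mathbf D)\subseteq\mathbf Z$. Every rank-one operation $K$ on $Z$ equals $c_\nu(S_\nu\otimes K)$, so $\mathbf Z$ is an object.

The monoid $\mathbf M$ is the closure of the operations $\Psi\otimes\Lambda$. Thus (7) and (8) give $\mathbf C=c_\nu(\mathbf M)\subseteq\mathbf B\otimes\mathbf Z$, and hence $\mathbf M\subseteq\mathbf A\otimes\mathbf B\otimes\mathbf Z$. The reverse inclusion holds because $\mathbf M$ is closed and contains all triple products. So $F_\vartheta$ restricts to a reference, which is the required pair.

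**Complements.** Every reference comes with an object $\mathbf C$, which gives a complement as in Section 4. For any other complement, with domain $\mathbf B$, the argument of Section 4 applies because $S_\varphi\in\mathbf M$. It gives $Z=\mathbb C$ and $B=C$. Then $\mathbf A\otimes\mathbf B=\mathbf M=\mathbf A\otimes\mathbf C$, so $\mathbf B=\mathbf C$ by (8). The two complements are therefore equivalent.

**Algebras with AP.** If $A$ has AP, then $\mathrm{id}$ lies in the closure of the rank-one operations. By (7), so does every $\Phi=\Phi\circ\mathrm{id}$. Hence $\mathrm{Op}(A)$ is the only object over $A$. By Lemma 1(b) and Theorem 1, the tensor products, pre-references, and references among these objects are those of $\mathcal L_{\mathrm{hybrid}}$. ∎
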